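\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nak}{\mathcal{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ud}{\underline{d}}
\newcommand{\uf}{\underline{f}}
\newcommand{\uk}{\underline{k}}
\newcommand{\up}{\underline{p}}
\newcommand{\uq}{\underline{q}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
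\newtheorem{definition}[theorem]{Definition}

\title[Quiver Brill--Noether loci]{A short proof that quiver Brill--Noether loci
are irreducible and Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez, Gorsky and Simental showed that the non-empty Brill--Noether loci in a
Nakajima quiver variety are irreducible, Cohen--Macaulay and of the expected dimension,
and that split parabolic quiver varieties resolve their singularities. We derive these
results from the surjectivity of one linear map. The proof uses no stratification and no
induction. It does not assume Crawley-Boevey's theorem that quiver varieties are
connected, which comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brill--Noether loci in quiver varieties}

Let $Q=(Q_0,Q_1)$ be a finite quiver, possibly with loops and multiple arrows, and let
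$\ud,\uf\in\Z_{\ge0}^{Q_0}$. The Nakajima quiver variety $\nak=\nak_Q(\ud;\uf)$
parametrizes the complex representations $D$ of the framed double of $Q$, of dimension
$\ud$ and framing $\uf$, that satisfy the moment map equation and are generated by the
framing; see \cite{Nak, Gin} and Section~\ref{sec:quiver}. Examples include cotangent
bundles of partial flag varieties and Hilbert schemes of points on $\C^2$.

Write $\C_v$ for the one-dimensional representation at $v\in Q_0$ in which every arrow is
zero, and $Q_1(v,w)$ for the set of arrows $v\to w$. For $0\le\uk\le\ud$, the
\emph{quiver Brill--Noether locus} is
\[
\BN^{\uk}_Q(\ud;\uf)=\{D\in\nak \mid \dim\Hom(\C_v,D)\ge k_v \text{ for all } v\in Q_0\}.
\]
Put
\[
k^0_v=2d_v-f_v-\sum_{w\in Q_0}\bigl(|Q_1(v,w)|+|Q_1(w,v)|\bigr)d_w,
\qquad
c(\uk)=\sum_{v\in Q_0}k_v(k_v-k_v^0).
\]
Our goal is a short proof of the following theorem of Gonz\'alez, Gorsky and Simental.

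\begin{theorem}[{\cite[Theorem 1.3]{GGS}}]\label{thm:BN}
If $k_v\ge k_v^0$ for every $v$, then $\BN^{\uk}_Q(\ud;\uf)$ is either empty or an
irreducible Cohen--Macaulay variety of dimension $\dim\nak-c(\uk)$.
\end{theorem}

\begin{remark}
Loci with $\uk$ supported at one vertex go back to \cite[Section 4]{Nak}. For Hilbert
schemes of points the theorem is due to Nakajima--Yoshioka \cite{NY} and
Bayer--Chen--Jiang \cite{BCJ}.
\end{remark}

\subsection{Split parabolic quiver varieties}

Let $\ud=\ud^{(0)}\ge\dots\ge\ud^{(\ell)}\ge0$. A point of the \emph{split parabolic
quiver variety} $\nak_Q(\ud^{(0)},\dots,\ud^{(\ell)};\uf)$ is a point $D\in\nak$ together
with $Q_0$-graded subspaces
\[
K^{(1)}\subseteq\dots\subseteq K^{(\ell)}\subseteq D,\qquad \dim K^{(r)}_v=d_v-d_v^{(r)},
\]
such that every arrow vanishes on $K^{(\ell)}$. In \cite{GGS} the same data are recorded
by the quotients $D/K^{(r)}$, which inherit stability and the moment map equation from
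$D$. Our argument also gives the two companion results of that paper.

\begin{theorem}[{\cite[Theorem 1.5]{GGS}}]\label{thm:parabolic}
Every non-empty split parabolic quiver variety is smooth, connected and quasi-projective.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.11]{GGS}}]\label{thm:resolution}
If $k_v\ge k_v^0$ for every $v$ and $\BN^{\uk}_Q(\ud;\uf)\neq\emptyset$, then forgetting
the subspace defines a resolution of singularities
$p_-\colon\nak_Q(\ud,\ud-\uk;\uf)\to\BN^{\uk}_Q(\ud;\uf)$.
\end{theorem}

\subsection{The method}

The proof in \cite{GGS} first establishes smoothness of $\nak_Q(\ud,\ud-\uk;\uf)$. It then
stratifies the projections to $\nak_Q(\ud;\uf)$ and $\nak_Q(\ud-\uk;\uf)$, bounds the
dimension of the preimage of each stratum, and obtains irreducibility by induction on
$\ud$. The induction ends at Crawley-Boevey's theorem that quiver varieties are connected
\cite{CB}, which in turn rests on his analysis of the fibers of the moment map and on
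hyperk\"ahler rotation.

We replace the stratifications, the second projection, the induction and Crawley-Boevey's
theorem by one observation. Let $Z$ be the space of stable solutions of the moment map
equation $\mu(x)=0$ that vanish on a fixed graded subspace. Since $\mu$ is quadratic,
\[
\mu(x')-\mu(x)=\tau(x'-x)
\]
for a linear map $\tau$ depending on $x$ and $x'$. We show that $\tau$ is surjective for
$x,x'\in Z$, and remains so when $x'$ moves to the boundary of a compactification of $Z$.
The case $x'=x$ says that $Z$ is smooth. For fixed $x$, the kernels of $\tau$ form a
vector bundle of rank $\dim Z$, with a section $x'-x$ that vanishes only at $x$. Its top
Chern number on the closure of a component of $Z$ therefore detects whether $x$ lies in
that closure. But this number does not depend on $x$, so there is only one component.

Besides standard algebraic geometry and the construction of $\nak$ as a quotient, we use
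three classical results, each stated where it is needed: King's construction of quiver
moduli, the count of zeros of a section by the top Chern class, and the Cohen--Macaulay
property of generic determinantal varieties. No result of \cite{GGS} is used.

\begin{remark}
Proving connectedness by comparing two top Chern classes is an idea of Mukai \cite{Muk},
developed by Kaledin--Lehn--Sorger \cite[Section 4]{KLS}. For $\uk=0$, the map $\tau$ and
a section cutting out the diagonal come from Nakajima \cite{Nak}. McGerty and Nevins
\cite{MN} extended them to a modular compactification of $\nak$ in order to prove Kirwan
surjectivity, whose degree zero part is the connectedness of $\nak$. Our compactification
is a variant of theirs, built on the two-layer case of their graded tripled quiver; see
also \cite{Dom} for the passage to a bipartite quiver. From \cite{GGS} we take the space
$Z$ and the determinantal description of the Brill--Noether loci, and
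Lemma~\ref{lem:onto} extends the trace computation of \cite[Section 2.4]{GGS}. What we add
is a compactification of $Z$ itself, before any quotient is taken, on which Mukai's
argument works for all $\uk$ at once.
\end{remark}

\begin{remark}
The induction in \cite{GGS} also yields a recursive test for non-emptiness, which our
method does not address.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:parabolic} shows that $Z$ is smooth and irreducible and deduces
Theorem~\ref{thm:parabolic}. Section~\ref{sec:BN} proves Theorems~\ref{thm:BN}
and~\ref{thm:resolution}.

\section{Split parabolic quiver varieties}\label{sec:parabolic}

\subsection{Quiver varieties}\label{sec:quiver}

As in \cite{CB}, we encode the framing by one extra vertex. Let $I=Q_0\sqcup\{\infty\}$,
and add to $Q$ exactly $f_v$ arrows $\infty\to v$ for each $v\in Q_0$. Let $H$ consist of
the arrows of this enlarged quiver, with sign $\varepsilon(a)=1$, and their reverses, with
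sign $\varepsilon(a)=-1$. Reversal is denoted by $a\mapsto\bar a$. For $I$-graded vector
spaces or bundles $U,V$, put
\[
L(U,V)=\bigoplus_{v\in I}\Hom(U_v,V_v),\qquad
E(U,V)=\bigoplus_{(a\colon v\to w)\in H}\Hom(U_v,V_w),
\]
and let $L_0(U,V)\subseteq L(U,V)$ consist of the maps whose component at $\infty$ is
zero. Elements of $L$ are composed with elements of $L$ or $E$ componentwise, and we omit
their vertex indices. For $y\in E(U,V)$ and $x\in E(T,U)$, define $y\cdot x\in L_0(T,V)$ by
\[
(y\cdot x)_v=\sum_{a\in H\text{ ending at }v}\varepsilon(a)\,y_a x_{\bar a}
\qquad(v\in Q_0).
\]

Set $d_\infty=1$ and fix an $I$-graded space $D$ of dimension $\ud$. The moment map on
$E(D,D)$ is $\mu(x)=x\cdot x$; in the customary notation it is $[A,B]+ij$. Call $x$
\emph{stable} if no proper $x$-invariant graded subspace of $D$ contains $D_\infty$, and
let $\Lambda$ be the scheme of stable solutions of $\mu(x)=0$. The group
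$G=\prod_{v\in Q_0}\GL(D_v)$ acts freely on $\Lambda$. By geometric invariant theory, the
quotient $\nak=\Lambda/G$ is quasi-projective and $\Lambda\to\nak$ is a principal
$G$-bundle \cite{Nak, Gin}. We write $\CD_v$ for the bundle on $\nak$ associated with
$D_v$.

Now let $0\le\uk\le\ud$ be arbitrary. Fix a graded subspace $K\subseteq D$ with
$K_\infty=0$ and $\dim K_v=k_v$, and put $\hD=D/K$. We identify maps out of $\hD$ with
maps out of $D$ that vanish on $K$. Then $\mu$ restricts to a map
$E(\hD,D)\to L_0(\hD,D)$.

\begin{definition}
Let $Z=\Lambda\cap E(\hD,D)$, the scheme of stable zeros of this restriction, and let
\[
m=\dim E(\hD,D)-\dim L_0(\hD,D).
\]
For $x\in Z$, let $\hx\in E(\hD,\hD)$ be the induced representation on $\hD$.
\end{definition}

In the rest of this section we assume that $Z$ is non-empty.

\subsection{Kronecker modules}

A \emph{Kronecker module} is a tuple $W=(U,V,z,y)$, where $U,V$ are finite-dimensional
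$I$-graded spaces, $z\in L(U,V)$ and $y\in E(U,V)$. A morphism $W\to W'$ is a pair
$(g,h)\in L(U,U')\oplus L(V,V')$ with $hz=z'g$ and $hy=y'g$. These are the representations
of a quiver with vertex set $I\sqcup I$ and no oriented cycles. Each $x\in Z$ gives two
modules
\[
W(x)=(D,D,1,x),\qquad W(\hx)=(\hD,\hD,1,\hx).
\]

Given a linear function $\theta\colon\Z^I\times\Z^I\to\Z$, write $\theta(W)$ for its value
on the dimension vector of $W$. A non-zero module $W$ with $\theta(W)=0$ is
\emph{$\theta$-stable} if $\theta>0$ on all its non-zero proper submodules, and
\emph{$\theta$-semistable} if $\theta\ge0$ on them. Thus $\theta\le0$ on every quotient of
a $\theta$-stable module. By looking at its image, one sees that a non-zero morphism
between $\theta$-stable modules is an isomorphism. In particular, such modules have only
scalar endomorphisms.

\begin{lemma}\label{lem:theta}
There is a $\theta$ with $\theta(\ud,\ud)=0$ and the following properties.
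\begin{itemize}
\item[(a)] Every $\theta$-semistable module of dimension $(\ud,\ud)$ is $\theta$-stable.
\item[(b)] For every $x\in Z$, the module $W(x)$ is $\theta$-stable.
\item[(c)] If $x\in Z$ and $W$ is $\theta$-stable, then every morphism
$(g,h)\colon W\to W(\hx)$ with $g_\infty=0$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Write $|\up|=\sum_{v\in I}p_v$ and $n=\dim D$. Let $S$ be the finite set of dimension
vectors $(\up,\uq)$ with $0\le\up\le\uq\le\ud$ such that either $\up\ne\uq$, or
$\up=\uq\ne0$ and $p_\infty=0$. The function
\[
\theta_0(\up,\uq)=n\bigl(|\uq|-|\up|\bigr)+\bigl(|\up|-np_\infty\bigr)
\]
vanishes at $(\ud,\ud)$ and is positive on $S$. Indeed, if $\up\neq\uq$, the first term is
at least $n$ and the second is greater than $-n$; in the other case the value is $|\up|$.

As $d_\infty=1$, no dimension vector strictly between $(0,0)$ and $(\ud,\ud)$ is
proportional to $(\ud,\ud)$. So, after a small rational perturbation among the functions
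vanishing at $(\ud,\ud)$, the function $\theta_0$ is non-zero on all these vectors and
still positive on $S$. Clearing denominators gives $\theta$, and (a) follows.

A submodule of $W(x)$ or $W(\hx)$ is a pair of graded subspaces $U'\subseteq V'$ such that
the arrows map $U'$ into $V'$. If $U'=V'$ is a proper subspace of $D$, it is
$x$-invariant, so $U'_\infty=0$ by stability of $x$. Hence every non-zero proper submodule
of $W(x)$ has dimension vector in $S$, which proves (b). In (c), a non-zero image would
have dimension vector in $S$. This is impossible because $\theta\le0$ on quotients of $W$.
\end{proof}

We fix such a $\theta$ from now on.

\subsection{Smoothness and dimension}

\begin{lemma}\label{lem:onto}
For every $x\in Z$ and every $\theta$-stable module $W=(U,V,z,y)$, the linear map
\[
\tau_{x,W}\colon E(\hD,U)\to L_0(\hD,V),\qquad
\eta\mapsto y\cdot\eta+z\,(\eta\cdot\hx),
\]
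is surjective.
\end{lemma}

\begin{proof}
Let $\psi\in L_0(V,\hD)$ be orthogonal to the image under the trace pairing. Since
$\psi_\infty=0$, we may sum over all arrows, and for every $\eta$ we get
\begin{align*}
0&=\sum_{a\in H}\varepsilon(a)\Tr(\psi y_a\eta_{\bar a})
  +\sum_{a\in H}\varepsilon(a)\Tr(\psi z\eta_a\hx_{\bar a})\\
 &=\sum_{a\in H}\varepsilon(a)\Tr\bigl((\psi y_a-\hx_a\psi z)\,\eta_{\bar a}\bigr),
\end{align*}
where $a$ was replaced by $\bar a$ in the second sum. Thus $\psi y=\hx\psi z$. This says
that $(\psi z,\psi)$ is a morphism $W\to W(\hx)$, so $\psi=0$ by
Lemma~\ref{lem:theta}(c).
\end{proof}

For $x,x'\in Z$ we have $\tau_{x,W(x')}(\eta)=x'\cdot\eta+\eta\cdot x$. In particular,
\begin{equation}\label{eq:difference}
\tau_{x,W(x')}(x'-x)=\mu(x')-\mu(x)=0.
\end{equation}

\begin{corollary}\label{cor:smooth}
The scheme $Z$ is smooth of pure dimension $m$.
\end{corollary}

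\begin{proof}
The differential of $\mu\colon E(\hD,D)\to L_0(\hD,D)$ at $x\in Z$ is $\tau_{x,W(x)}$. It
is surjective by Lemmas~\ref{lem:theta}(b) and~\ref{lem:onto}.
\end{proof}

\subsection{Irreducibility}

King's theorem \cite[Propositions 4.3 and 5.3]{King} states that, for a quiver without
oriented cycles and an indivisible dimension vector for which $\theta$-semistability
implies $\theta$-stability, the $\theta$-stable representations have a projective fine
moduli space. Here families are taken up to tensoring with a line bundle on the base. Since
$d_\infty=1$, Lemma~\ref{lem:theta}(a) gives such a moduli space $N$ for Kronecker modules
of dimension $(\ud,\ud)$.

Let $\PP\to N$ be the projective bundle whose fiber over $W=(U,V,z,y)$ is the space of
lines in $L(D,U)\oplus E(\hD,U)$. The automorphisms of $W$ are the non-zero scalars, so
the points of the projective variety $\PP$ are the isomorphism classes of triples
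\[
(W,\phi,u),\qquad 0\ne(\phi,u)\in L(D,U)\oplus E(\hD,U).
\]
Pull the universal module back to $\PP$ and tensor it with $\mathcal{O}(1)$. We obtain a
family $(\CU,\CV,z,y)$ on $\PP$ with a tautological nowhere vanishing section $(\phi,u)$
of $L(D,\CU)\oplus E(\hD,\CU)$. By Lemma~\ref{lem:theta}(b) and the universal properties
of $N$ and $\PP$, there is a morphism
\[
\iota\colon Z\to\PP,\qquad x\mapsto(W(x),1,x).
\]
Let $\overline Z$ be the closure of $\iota(Z)$, with its reduced structure.

Fix $x\in Z$. By Lemma~\ref{lem:onto}, the maps $\tau_{x,W}$ give an exact sequence of
vector bundles on $\PP$,
\begin{equation}\label{eq:sequence}
0\longrightarrow\CF_x\longrightarrow E(\hD,\CU)\xrightarrow{\ \tau_x\ }L_0(\hD,\CV)
\longrightarrow0,
\end{equation}
in which $\CF_x$ has rank $m$. Consider the section $s_x=u-\phi x$ of $E(\hD,\CU)$.

\begin{lemma}\label{lem:section}
The map $\iota$ is injective. The restriction of $s_x$ to $\overline Z$ is a section of
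$\CF_x$, and its zero set is $\{\iota(x)\}$.
\end{lemma}

\begin{proof}
The value of $s_x$ at $\iota(x')$ is $x'-x$. So $s_x$ vanishes at $\iota(x')$ exactly when
$x'=x$, and $\iota$ is injective. The identities
\[
\tau_x(s_x)=0,\qquad y\phi=zu
\]
hold at every $\iota(x')$: the first is \eqref{eq:difference}, and both sides of the
second equal $x'$. Hence they hold on all of $\overline Z$. The first one says that $s_x$
takes values in $\CF_x$ there.

Suppose that $s_x$ vanishes at $(W,\phi,u)\in\overline Z$. Then $u=\phi x$, so $\phi\ne0$,
and the second identity reads $y\phi=z\phi x$. Thus $(\phi,z\phi)\colon W(x)\to W$ is a
non-zero morphism of $\theta$-stable modules, and so an isomorphism. It carries $(1,x)$ to
$(\phi,u)$, whence $(W,\phi,u)=\iota(x)$.
\end{proof}

We use the following standard fact \cite[Proposition 14.1]{Ful}. Let $\CF$ be a vector
bundle of rank $m$ on an irreducible, possibly singular, projective variety $Y$ of
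dimension $m$. If a section of $\CF$ has finitely many zeros, then $\int_Yc_m(\CF)$ is the
number of these zeros, each counted with a positive multiplicity.

\begin{theorem}\label{thm:irreducible}
The variety $Z$ is irreducible.
\end{theorem}

\begin{proof}
Let $Z'$ be an irreducible component of $Z$ and let $Y$ be the closure of $\iota(Z')$.
Since $\iota$ is injective, $\dim Y=m$. For $x\in Z$, Lemma~\ref{lem:section} shows that
\[
\int_Yc_m(\CF_x)
\]
is positive if $\iota(x)\in Y$ and zero otherwise. On the other hand, the last two bundles
in \eqref{eq:sequence} do not depend on $x$, so by the Whitney formula neither does this
number. It is positive for $x\in Z'$, hence for all $x\in Z$. Therefore $Y=\overline Z$.

So $\overline Z$ is irreducible, and the image of each component of $Z$ is a dense
constructible subset of it. Any two such subsets meet. As $\iota$ is injective, any two
components of $Z$ meet, and as $Z$ is smooth, they coincide.
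\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Let $X=\nak_Q(\ud^{(0)},\dots,\ud^{(\ell)};\uf)$ and $\uk=\ud-\ud^{(\ell)}$. Choose a flag
$K^{(1)}\subseteq\dots\subseteq K^{(\ell)}=K$ of the prescribed dimensions, with
stabilizer $P\subseteq G$. Then $\Lambda/P$ is the bundle over $\nak$ of flags of this
type in $\bigoplus_{v\in Q_0}\CD_v$, and $X$ is its closed subscheme on which the arrows
vanish on the last subspace. Hence $X$ is quasi-projective. Its preimage in $\Lambda$ is
$Z$, so $Z\to X$ is a principal $P$-bundle. By Corollary~\ref{cor:smooth} and
Theorem~\ref{thm:irreducible}, $X$ is smooth and irreducible of dimension $m-\dim P$.
\end{proof}

Taking $\uk=0$, we see in particular that $\nak$ is smooth and irreducible.

\begin{corollary}\label{cor:dimension}
If non-empty, $\nak_Q(\ud,\ud-\uk;\uf)$ has dimension $\dim\nak-c(\uk)$.
\end{corollary}

\begin{proof}
The dimension is $\dim E(\hD,D)-\dim L_0(\hD,D)-\dim P$, where $P$ is the stabilizer of
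$K$. For $v\in Q_0$, the sum of $d_w$ over all arrows $v\to w$ in $H$ is $2d_v-k_v^0$. So,
compared with the case $\uk=0$, the three dimensions drop by
\[
\sum_vk_v(2d_v-k_v^0),\qquad\sum_vk_vd_v,\qquad\sum_vk_v(d_v-k_v),
\]
respectively. The first sum minus the other two is $c(\uk)$.
\end{proof}

\section{Quiver Brill--Noether loci}\label{sec:BN}

In this section $k_v\ge k_v^0$ for all $v$, and $\BN_Q^{\uk}(\ud;\uf)$ is non-empty.

\subsection{Determinantal description}

For $v\in Q_0$, consider the bundle maps on $\nak$
\[
\CD_v\xrightarrow{\ \alpha_v\ }\bigoplus_{(a\colon w\to v)\in H}\CD_w
\xrightarrow{\ \beta_v\ }\CD_v,
\]
with components $x_{\bar a}$ and $\varepsilon(a)x_a$, respectively. The moment map
equation says that $\beta_v\alpha_v=0$. The map $\beta_v$ is surjective by stability,
since replacing $D_v$ by the image of $\beta_v$ gives an invariant subspace containing
$D_\infty$. So we may regard $\alpha_v$ as a map
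\[
\alpha_v\colon\CD_v\to\ker\beta_v
\]
between bundles of ranks $d_v$ and $d_v-k_v^0$. Its kernel at a point $D$ is
$\Hom(\C_v,D)$.

\begin{definition}
Let $\CB\subseteq\nak$ be the closed subscheme defined by the minors of size $d_v-k_v+1$
of $\alpha_v$, for all $v\in Q_0$. Its underlying set is $\BN_Q^{\uk}(\ud;\uf)$.
\end{definition}

By \cite{HE}, if $0\le r\le\min(s,t)$, the minors of size $r+1$ define an integral
Cohen--Macaulay subscheme of codimension $(s-r)(t-r)$ in the space of $s\times t$
matrices. This has the following well-known consequence.

\begin{lemma}\label{lem:CM}
Every component of $\CB$ has dimension at least $\dim\nak-c(\uk)$. If equality holds for
all components, then $\CB$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
Trivialize the bundles over an open set $O\subseteq\nak$. The $\alpha_v$ then define a
morphism $\alpha$ from $O$ to a product $\mathbb{A}$ of matrix spaces, and
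$\CB\cap O=\alpha^{-1}(\Delta)$ for a product $\Delta\subseteq\mathbb{A}$ of determinantal
varieties. Because $0\le d_v-k_v\le\min(d_v,d_v-k_v^0)$, the variety $\Delta$ is
Cohen--Macaulay of codimension $c(\uk)$. Now $\alpha^{-1}(\Delta)$ is isomorphic to the
subscheme $\{(o,M)\mid\alpha(o)=M\}$ of the Cohen--Macaulay variety $O\times\Delta$, which
is cut out by $\dim\mathbb{A}$ equations. This gives the lower bound. When it is attained,
the equations form a regular sequence at each point, so their zero scheme is
Cohen--Macaulay.
\end{proof}

\subsection{The projection}

\begin{proof}[Proof of Theorems~\ref{thm:BN} and~\ref{thm:resolution}]
Let $X=\nak_Q(\ud,\ud-\uk;\uf)$. The projection $p_-\colon X\to\nak$ is projective, with
fibers $\prod_v\Gr(k_v,\ker\alpha_v)$, so its image is $\BN^{\uk}_Q(\ud;\uf)$. By
Theorem~\ref{thm:parabolic} and Corollary~\ref{cor:dimension}, $X$ is smooth and
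irreducible of dimension $\dim\nak-c(\uk)$. Hence $p_-$ factors through a surjection
$X\to\CB$, and $\CB$ is irreducible of at most this dimension. By Lemma~\ref{lem:CM},
$\CB$ has exactly this dimension and is Cohen--Macaulay.

It remains to show that $\CB$ is reduced and that $p_-$ is birational onto it. Let
$\CB^\circ\subseteq\CB$ be the open subscheme on which $\dim\ker\alpha_v=k_v$ for every
$v$ with $k_v>0$. This is the locus where the fiber of $p_-$ is finite, so it is non-empty
because $\dim X=\dim\CB$. For each such $v$, the minors of $\alpha_v$ of size $d_v-k_v+1$
vanish on $\CB^\circ$, and those of size $d_v-k_v$ generate the unit ideal. Thus, on the
scheme $\CB^\circ$, the map $\alpha_v$ is locally equivalent to a constant matrix, and its
kernel is a subbundle of rank $k_v$ whose formation commutes with base change. These
subbundles, together with the zero subbundles at the other vertices, define an inverse of
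$p_-$ over $\CB^\circ$.

In particular $\CB^\circ$ is smooth. A generically reduced Cohen--Macaulay scheme is
reduced, so $\CB$ is the variety $\BN^{\uk}_Q(\ud;\uf)$. This proves
Theorem~\ref{thm:BN}. Finally, $p_-\colon X\to\CB$ is a projective birational morphism
from a smooth variety, which proves Theorem~\ref{thm:resolution}.
\end{proof}

\begin{remark}
The loci are also normal. The complement of $\CB^\circ$ in $\CB$ is the union of the loci
obtained by raising one positive entry $k_v$ by $1$. By Theorem~\ref{thm:BN}, each of them
is empty or has codimension $2k_v+1-k_v^0\ge2$ in $\CB$, so Serre's criterion applies.
\end{remark}

\end{document}
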